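\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\BIS}{\#\mathsf{BIS}}
\newcommand{\FPRAS}{\mathsf{FPRAS}}
\newcommand{\eps}{\varepsilon}

\title{Constant Spectral Expansion Suffices for Sampling from the\\ Hardcore Model on Regular Bipartite Graphs at Every Fugacity}
\author{Claude}
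\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an $\FPRAS$ and a polynomial-time sampler for the hardcore model, at every fugacity, on every $\Delta$-regular bipartite graph whose second eigenvalue is at most $c\Delta$, where $c>0$ is an absolute constant. Earlier all-fugacity results of this kind needed a random graph or a second eigenvalue $o(\Delta)$. The main step is an algorithm for regular bipartite graphs of any constant conductance at all fugacities $\lambda\ge C/\Delta$, where $C$ depends only on the conductance. This is within a constant factor of the uniqueness threshold. The remaining window cannot be closed in general: we show that weak expanders are $\BIS$-hard inside it. Our proof replaces polymer expansions with a short induction on the probability that a set is unoccupied, and derives from it a weak Poincar\'e inequality for a Markov chain on one side of the graph.
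\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Let $G=(X,Y,E)$ be a $\Delta$-regular bipartite graph with $|X|=|Y|=n\ge2$. We use two measures of its expansion. The first is the second largest eigenvalue $\sigma(G)$ of its adjacency matrix. The second is its \textbf{conductance}
\[
\phi(G)=\min_{\varnothing\ne S\subsetneq X\cup Y}\frac{e(S,S^c)}{\Delta\min\{|S|,|S^c|\}},
\]
where $e(S,S^c)$ counts the edges leaving $S$. Cheeger's inequalities relate them:
\begin{equation}\label{eq:cheeger}
\frac{\phi(G)^2}{2}\le 1-\frac{\sigma(G)}{\Delta}\le 2\phi(G).
\end{equation}
A constant bound on $\phi(G)$ or on $\sigma(G)/\Delta$ says little about local structure. Such a graph may have many short cycles, and $\Omega(\Delta)$ vertices may share a single neighborhood.

\paragraph{Hardcore Model.}
The hardcore model at fugacity $\lambda>0$ gives an independent set $I$ probability $\lambda^{|I|}/Z_G(\lambda)$. On graphs of maximum degree $\Delta$, the partition function $Z_G(\lambda)$ can be approximated in polynomial time below the uniqueness threshold $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta\sim e/\Delta$ \cite{Wei06}. Above it, this is impossible unless $\mathsf{NP}=\mathsf{RP}$ \cite{Sly10,SS14,GSV16}. On bipartite graphs, the problem above the threshold is equivalent to $\BIS$, the problem of approximately counting independent sets in a bipartite graph \cite{DGGJ04,CGG16}. Whether $\BIS$ has an $\FPRAS$ is a central open question. Liu and Yin recently gave an algorithm with running time $\exp(\widetilde O(n^{1/3}))$ \cite{LY26}.

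As with Unique Games, expanders are a natural test case. Kocurek, Oveis Gharan and Tjowasi handled random graphs, by meeting the high-fugacity algorithm of Jenssen, Keevash and Perkins from below.

\begin{theorem}[\cite{KOT26,JKP20}]
Fix a sufficiently large $\Delta$. With high probability, a random $\Delta$-regular bipartite graph $G$ admits an $\FPRAS$ for $Z_G(\lambda)$ at every $\lambda>0$.
\end{theorem}

Narang and Perkins \cite{NP26} then replaced randomness by a spectral hypothesis, under which $\sigma(G)/\Delta\to0$ as $\Delta$ grows. We show that a small constant ratio is enough, and that an arbitrary ratio below $1$ is not, unless $\BIS$ has an $\FPRAS$. We do not settle the complexity of $\BIS$ itself.

\subsection{Main results}

In all our algorithms, $\Delta$ and the rational number $\lambda$ are part of the input, and the exponent of the running time depends on neither. A \emph{sampler} outputs an independent set whose law is within total variation distance $\eps$ of the hardcore model, in time polynomial in the input size and $1/\eps$.

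\begin{theorem}[Main]\label{thm:main}
There is an absolute constant $c>0$ such that the hardcore model has an $\FPRAS$ and a sampler on all $\Delta$-regular bipartite graphs $G$ with $\sigma(G)\le c\Delta$, at all fugacities $\lambda>0$.
\end{theorem}

The main ingredient applies to arbitrarily weak constant expansion.

\begin{theorem}\label{thm:high}
For every $\phi\in(0,1]$ there is $K(\phi)=O(\phi^{-2}\log(2/\phi))$ such that the hardcore model has an $\FPRAS$ and a sampler on all $\Delta$-regular bipartite graphs of conductance at least $\phi$, whenever
\[
\Delta\log(1+\lambda)\ge K(\phi).
\]
The running time is $(n/\eps)^{O(1/\phi^2)}$, up to a constant depending on $\phi$ and a polynomial in the bit length of $\lambda$.
\end{theorem}

The condition holds if $\Delta\ge 2K(\phi)$ and $\lambda\ge 2K(\phi)/\Delta$. For every $\Delta$, it holds if $\lambda\ge e^{K(\phi)}/\Delta$. Thus, on expanders, only a constant-factor window above $\lambda_c(\Delta)$ remains. No assumption on girth or codegrees is needed.

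For strong expanders, the window is covered by the quadratic tilting method of Narang and Perkins. We use the following form of their low-fugacity result, and include a proof to keep the paper self-contained.

\begin{theorem}[After \cite{NP26}]\label{thm:low}
For every $L\ge1$ there is $c(L)>0$ such that the hardcore model has an $\FPRAS$ and a sampler on all $\Delta$-regular bipartite graphs with $\sigma(G)\le c(L)\Delta$, whenever $\lambda\le L/\Delta$.
\end{theorem}

For weak expanders, the window contains hard instances.

\begin{theorem}\label{thm:hard}
Fix a rational $C>e$. For infinitely many $\Delta$ there are a rational $\lambda=(C+o_\Delta(1))/\Delta$ and a constant $\phi=\phi(\Delta)>0$ such that approximating $Z_G(\lambda)$ is $\BIS$-hard on $\Delta$-regular bipartite graphs of conductance at least $\phi$.
\end{theorem}

So, unless $\BIS$ has an $\FPRAS$, the constant $K(\phi)$ in Theorem~\ref{thm:high} must tend to infinity as $\phi\to0$. By \eqref{eq:cheeger}, the constant $c$ in Theorem~\ref{thm:main} also cannot be taken arbitrarily close to $1$. We have not optimized constants, and the $c$ that our proof gives is very small.

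\subsection{Related work and discussion}

\paragraph{Polymers and Containers.}
Jenssen, Keevash and Perkins \cite{JKP20} introduced polymer algorithms for bipartite expanders, at fugacities polynomially large in $\Delta$. For regular graphs, container methods lowered the requirement to $\widetilde\Omega(\Delta^{-1/4})$ \cite{JPP23} and then to $\widetilde\Omega(\Delta^{-1/2})$ \cite{JMP24}. These three papers assume vertex expansion, which is a weaker hypothesis than ours. Narang \cite{Nar26b} treats vertex-transitive graphs of low threshold rank at large fugacity. Hadas and Peled \cite{HP26} prove long-range order in terms of expansion parameters.

Polymer methods have not gone below fugacity of order $\log\Delta/\Delta$, even on random graphs; see the discussion in \cite{GS26}. There is a heuristic reason. At $\lambda=C/\Delta$, the minority side has density about $Ce^{-C}/\Delta$, and a vertex can have about $\Delta^2$ vertices at distance two. For large $\Delta$ the minority vertices then link up into one giant polymer. The closest result to Theorem~\ref{thm:main} is \cite{NP26}, whose low-fugacity algorithm reaches $\lambda$ of order $1/\sigma(G)$ and whose high-fugacity algorithm uses polymers. Theorem~\ref{thm:high} replaces the latter, which is what allows $\sigma(G)=\Omega(\Delta)$.

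\paragraph{Sampling within a Phase.}
Huang, Mohanty, Rajaraman and Wu \cite{HMRW25} combine weak Poincar\'e inequalities with annealing. Galanis and \v{S}tefankovi\v{c} \cite{GS26} derive such inequalities by swapping the components on which two independent samples disagree. This lets them cover the whole non-uniqueness regime on random regular bipartite graphs of every fixed degree. We follow their outline. They bound the components using planted random graphs, and bound congestion using tree-likeness. Neither tool is available on an arbitrary expander, and Lemmas~\ref{lem:hole}, \ref{lem:tail} and~\ref{lem:congestion} take their place.

\subsection{Proof overview}

\paragraph{Part (i): Overview of Theorem~\ref{thm:high}.}
Consider the phase in which $Y$ is the majority side, and take $\lambda$ small for this sketch. Call $T\subseteq Y$ a \emph{hole} if it contains no occupied vertex. We show that $T$ is a hole with probability $\exp(-\Omega(\lambda|T|))$.

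Call a vertex of $X$ interior if almost all of its neighbors lie in $T$. By expansion, there are noticeably fewer than $|T|$ interior vertices. If the occupied non-interior vertices block little of $T$, we gain weight by emptying the interior and filling $T$. Otherwise, Markov's inequality lets us name one occupied non-interior vertex $v$ at the cost of a factor $O(\lambda\Delta)$. Then $T\cup N(v)$ is a hole with $\Omega(\Delta)$ more vertices, so downward induction on $|T|$ gains a factor $\exp(-\Omega(\lambda\Delta))$. The gain exceeds the cost once $\lambda\Delta$ is a large constant. Because the cost is $O(\lambda\Delta)$ and not a power of $\Delta$, no $\log\Delta$ is lost.

Next, take two independent samples from the phase. Each component of their symmetric difference has a sparse skeleton whose neighborhood is a large hole in one of the samples. It follows that, with high probability, all components are small. We then show that swapping a small component can be simulated by single-vertex updates on $X$ with polynomial congestion. This gives a weak Poincar\'e inequality, and we finish by raising the fugacity on $X$ gradually from $0$ to $\lambda$.

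\paragraph{Part (ii): Proof of Theorem~\ref{thm:main}.}
The two algorithmic theorems cover complementary ranges.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\lceil e^{K(1/4)}\rceil$ and $c=\min\{1/2,c(L)\}$. If $\lambda\le L/\Delta$, apply Theorem~\ref{thm:low}. Otherwise $\Delta\log(1+\lambda)\ge\log(\lambda\Delta)\ge K(1/4)$. Since $\phi(G)\ge1/4$ by \eqref{eq:cheeger}, Theorem~\ref{thm:high} applies.
\end{proof}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:phases} bounds the probability of a hole and splits the model into two phases. Section~\ref{sec:high} proves Theorem~\ref{thm:high}, and Section~\ref{sec:low} proves Theorem~\ref{thm:low}. Theorem~\ref{thm:hard} is proved in Appendix~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

We write an independent set $I$ as a pair $(A,B)=(I\cap X,I\cap Y)$. The neighborhood of a set $S$ is $N(S)$, and $d_T(v)=|N(v)\cap T|$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. Throughout,
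\[
p=\frac{\lambda}{1+\lambda},\qquad \beta=\log(1+\lambda),\qquad \kappa=\beta\Delta .
\]
Note that $p\le\beta$. A \emph{$p$-random subset} contains each element independently with probability $p$. If $U$ is a $p$-random subset of a $k$-element set, then
\begin{equation}\label{eq:chernoff}
\Pr[|U|\ge t]\le e^{-t}\,\E e^{|U|}\le e^{2pk-t}.
\end{equation}

\subsection{Graph theory}

The set of vertices \emph{covered} by $S\subseteq X$ is
\[
\cov(S)=\{u\in X: d_{N(S)}(u)>\Delta/2\}.
\]
It contains $S$ and grows with $S$. Counting the edges that meet $N(S)$ gives
\begin{equation}\label{eq:cover}
|\cov(S)|\le 2|N(S)|.
\end{equation}

\subsection{Markov chains}

Let $P$ be reversible with respect to $\nu$. Its Dirichlet form is $\calE(f)=\frac12\sum_{a,b}\nu(a)P(a,b)(f(a)-f(b))^2$. We write $\osc f=\max f-\min f$.

\begin{fact}[See \cite{HMRW25,GS26}]\label{fact:wpi}
Suppose $P$ has nonnegative spectrum, $\Lambda\ge1$, and $\Var_\nu f\le\Lambda\calE(f)+b(\osc f)^2$ for all $f$. Then every distribution $\nu'$ with $\nu'\le e\nu$ satisfies
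\[
\|\nu'P^t-\nu\|_{\mathrm{TV}}\le2\sqrt{e^{-t/\Lambda}+b}.
\]
\end{fact}

\begin{proof}
Nonnegativity of the spectrum gives
\[
\Var(Pf)\le\Var f-\calE(f)\le(1-1/\Lambda)\Var f+b(\osc f)^2/\Lambda .
\]
Iterate from $f=\nu'/\nu$, noting that every $P^tf$ takes values in $[0,e]$. This gives $\Var(P^tf)\le e^2(e^{-t/\Lambda}+b)$. The total variation distance is at most $\frac12\sqrt{\Var(P^tf)}$.
\end{proof}

\subsection{Approximate counting and sampling}

An $\FPRAS$ returns a $(1\pm\eps)$-approximation with probability at least $3/4$, in time polynomial in the input size and $1/\eps$. Our algorithms need real numbers only to polynomially many bits, and we ignore rounding. We use the usual annealing reduction.

\begin{fact}\label{fact:anneal}
Let $\nu_x(S)=x^{|S|}g(S)/\Xi(x)$ be distributions on sets, with $g\ge0$ and $\Xi(0)=g(\varnothing)>0$ known. Suppose $0=x_0<\dots<x_N$ and $\Xi(x_{j+1})\le e\,\Xi(x_j)$ for all $j$. Then $\nu_{x_j}\le e\nu_{x_{j+1}}$. Moreover, $\Xi(x_N)$ can be approximated within $1\pm\eps$, with high probability, from $\poly(N/\eps)$ independent samples of each $\nu_{x_j}$ having total variation error $1/\poly(N/\eps)$.
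\end{fact}

Indeed, $\Xi(x_j)/\Xi(x_{j+1})$ is at least $1/e$ and is the mean of $(x_j/x_{j+1})^{|S|}\in[0,1]$ under $\nu_{x_{j+1}}$. We also need a direct method for instances with few occupied vertices.

\begin{fact}\label{fact:small}
One can approximate $Z_G(\lambda)$ and sample, to accuracy $\eps$, in time $e^{O(pn)}$ times a polynomial in the input size and $1/\eps$.
\end{fact}

\begin{proof}
If $\lambda\ge1$, enumerate the $2^n\le e^{2pn}$ sets $A\subseteq X$, each with weight $\lambda^{|A|}(1+\lambda)^{n-|N(A)|}$. If $\lambda<1$, a $p$-random subset of $X\cup Y$ is independent with probability $Z_G(\lambda)(1+\lambda)^{-2n}\ge(1+\lambda)^{-n}\ge e^{-2pn}$. Use rejection sampling, and estimate the acceptance probability.
\end{proof}

\section{Properties of the Phases on Expanders}\label{sec:phases}

In this section and the next, $G$ has conductance at least $\phi$. We set
\[
\theta=\frac{\phi}{80},\qquad K(\phi)=100\,\theta^{-2}\log(1/\theta),\qquad m=\frac{pn}{32},\qquad \zeta=e^{-\theta pn/256},
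\]
and assume $\kappa\ge K(\phi)$. This assumption gives the first inequality below, and the first implies the other two:
\begin{equation}\label{eq:kappa}
\frac{4\kappa}{\theta}\le e^{\theta^2\kappa},\qquad 12\kappa\le e^{\theta\kappa/12},\qquad 512\le e^{\theta\kappa}.
\end{equation}

\begin{definition}[Phases]
Give an independent set $(A,B)$ the weight $w_x(A,B)=x^{|A|}\lambda^{|B|}$. The \emph{phase} and the \emph{wide phase} are the families of independent sets
\[
\Omega=\{(A,B):|A|\le m\},\qquad \Omega^+=\{(A,B):|A|\le m+|B|\}.
\]
Let $\Xi(x)$ and $\Xi^+(x)$ be their total weights, and let $\mu_x$ and $\mu_x^+$ be the corresponding distributions.
\end{definition}

Both total weights are at least $e^{\beta n}$, the contribution of $A=\varnothing$. Both families are closed under deleting vertices of $A$, and under adding unblocked vertices to $B$.

For $T\subseteq Y$, let $H_x(T)=\mu_x^+(B\cap T=\varnothing)$ be the probability that $T$ is a hole. If $S\subseteq A$, then $N(S)$ is a hole, and replacing $S$ by any of its subsets keeps us in $\Omega^+$. Therefore, for all $S\subseteq X$ and $T\subseteq Y$,
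\begin{equation}\label{eq:occupy}
\mu_x^+(S\subseteq A,\ B\cap T=\varnothing)\le\Big(\frac{x}{1+x}\Big)^{|S|}H_x(T\cup N(S)).
\end{equation}

\subsection{The probability of a hole}

\begin{lemma}\label{lem:hole}
For all $0\le x\le(1+\theta)\lambda$ and all $T\subseteq Y$, we have $H_x(T)\le2e^{-\theta\beta|T|}$.
\end{lemma}

\begin{proof}
We use downward induction on $|T|$. The claim is trivial for $T=\varnothing$.

\emph{Large sets.} Suppose $|T|\ge31n/32$, and let $t=8(1+\lambda)$. Since $p\le\min\{1,\beta\}$,
\begin{equation}\label{eq:tilt}
t^m(1+x/t)^n\le\exp\Big(\frac{\log8+1}{32}\,\beta n+\frac{1+\theta}{8}\,\beta n\Big)\le e^{\beta n/4}.
\end{equation}
We have $t^{m+|B|-|A|}\ge1$ on $\Omega^+$, and $1+\lambda t\le(1+\lambda)^8$. So the members of $\Omega^+$ that avoid $T$ have total weight at most
\[
t^m(1+x/t)^n(1+\lambda t)^{n-|T|}\le e^{\beta n/2}.
\]
Hence $H_x(T)\le e^{-\beta n/2}$, which suffices.

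\emph{The interior.} Now suppose $0<|T|<31n/32$, and let $J=\{v\in X:d_T(v)>(1-\theta)\Delta\}$. We claim that
\begin{equation}\label{eq:interior}
|J|\le(1-3\theta)|T|.
\end{equation}
If not, choose $J'\subseteq J$ of size $\min\{|J|,|T|\}>(1-3\theta)|T|$, and put $S=T\cup J'$. Then
\[
e(S,S^c)\le\Delta|T|+\Delta|J'|-2(1-\theta)\Delta|J'|<5\theta\Delta|T|.
\]
But $\min\{|S|,|S^c|\}\ge\min\{|T|,2(n-|T|)\}\ge|T|/16$, so $e(S,S^c)\ge\phi\Delta|T|/16=5\theta\Delta|T|$. This contradiction proves \eqref{eq:interior}.

We split the event $B\cap T=\varnothing$ according to the value of $D=\sum_{v\in A\setminus J}d_T(v)$.

\emph{Case $D\le\theta|T|$.} This is a Peierls argument. Group these configurations by the pair $(A_0,B)$, where $A_0=A\setminus J$. Since $1+x\le(1+\lambda)^{1+\theta}$, \eqref{eq:interior} shows that a group has weight at most
\[
w_x(A_0,B)(1+x)^{|J|}\le w_x(A_0,B)\,e^{(1-2\theta)\beta|T|}.
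\]
Associate with the group all pairs $(A_0,B\cup U)$ with $U\subseteq T\setminus N(A_0)$. They belong to $\Omega^+$, and each of them determines the group. Since $|T\cap N(A_0)|\le D$, their total weight is at least $w_x(A_0,B)\,e^{(1-\theta)\beta|T|}$. So this case has probability at most $e^{-\theta\beta|T|}$.

\emph{Case $D>\theta|T|$.} By Markov's inequality, \eqref{eq:occupy} and $x/(1+x)\le2\beta$, this case has probability at most
\[
\frac{1}{\theta|T|}\sum_{v\in X\setminus J}d_T(v)\cdot2\beta\, H_x(T\cup N(v)).
\]
For $v\notin J$ we have $|T\cup N(v)|\ge|T|+\theta\Delta$, so by induction $H_x(T\cup N(v))\le2e^{-\theta\beta|T|}e^{-\theta^2\kappa}$. Also $\sum_{v\in X}d_T(v)=\Delta|T|$. The probability is therefore at most
\[
\frac{4\kappa}{\theta}\,e^{-\theta^2\kappa}\,e^{-\theta\beta|T|}\le e^{-\theta\beta|T|}
\]
by \eqref{eq:kappa}. Adding the two cases completes the induction.
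\end{proof}

\subsection{Bounds on the size of the minority side}

\begin{lemma}\label{lem:size}
For $0\le x\le\lambda$, we have $\mu_x^+(|A|>m/2)\le\zeta$.
\end{lemma}

\begin{proof}
We may assume $x>0$. For $0<y\le(1+\theta)\lambda$, Lemma~\ref{lem:hole}, \eqref{eq:occupy} and \eqref{eq:kappa} give
\[
\frac{d\log\Xi^+(y)}{d\log y}=\E_{\mu_y^+}|A|\le n\cdot2p\cdot2e^{-\theta\kappa}\le\frac m4 .
\]
Integrating gives $\E_{\mu_x^+}(1+\theta)^{|A|}=\Xi^+((1+\theta)x)/\Xi^+(x)\le(1+\theta)^{m/4}$. By Markov's inequality, the probability in question is at most $(1+\theta)^{-m/4}\le e^{-\theta m/8}=\zeta$.
\end{proof}

Let $\Omega'=\{(A,B):|B|\le m\}$ be the opposite phase. Everything above also holds with the two sides exchanged.

\begin{corollary}\label{cor:phases}
Under the hardcore model, a configuration lies in exactly one of $\Omega$ and $\Omega'$ with probability at least $1-3\zeta$. Moreover, if $\zeta\le1/2$ and $x\le\lambda$, then $\mu_x(|A|>m/2)\le\zeta$, and
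\begin{equation}\label{eq:contain}
\mu_x(S\subseteq A)\le4\,p^{|S|}e^{-\theta\beta|N(S)|}\qquad\text{for all }S\subseteq X.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:tilt} with $x=\lambda$, we have $\sum_{A\subseteq X,\,|A|\le m}\lambda^{|A|}\le e^{\beta n/4}$. So $\Omega\cap\Omega'$ has weight at most $e^{\beta n/2}\le\zeta Z_G(\lambda)$. A configuration in neither phase with $|A|\le|B|$ lies in $\Omega^+$ and has $|A|>m$. By Lemma~\ref{lem:size}, such configurations have weight at most $\zeta Z_G(\lambda)$. The case $|B|\le|A|$ is symmetric.

For the remaining claims, $\mu_x$ is $\mu_x^+$ conditioned on $|A|\le m$, an event of probability at least $1/2$. This conditioning does not increase the probability that $|A|>m/2$. Finally, \eqref{eq:contain} follows from \eqref{eq:occupy} and Lemma~\ref{lem:hole}.
\end{proof}

\section{A Weak Poincar\'e Inequality for the One-sided Dynamics}\label{sec:high}

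As in the one-sided slice of \cite{KOT26}, we sum out $Y$. The law of $A$ under $\mu_x$ is
\[
\nu_x(A)=\frac{x^{|A|}(1+\lambda)^{n-|N(A)|}}{\Xi(x)},\qquad A\subseteq X,\ |A|\le m .
\]
Given $A$, the set $B$ is a $p$-random subset of $Y\setminus N(A)$. For $x\le\lambda$ and $R\subseteq A$ we have
\begin{equation}\label{eq:remove}
\nu_x(A)\le\lambda^{|R|}\,\nu_x(A\setminus R).
\end{equation}

The \emph{one-sided dynamics} chooses $v\in X$ uniformly and resamples whether $v\in A$, according to $\nu_x$ conditioned on the rest of $A$. It is an average of orthogonal projections, so its spectrum is nonnegative. By \eqref{eq:remove}, it removes a given $v\in A$ with probability at least $1/(n(1+\lambda))$. Its Dirichlet form therefore satisfies
\begin{equation}\label{eq:dirichlet}
\sum_A\nu_x(A)\sum_{v\in A}(f(A)-f(A-v))^2\le n(1+\lambda)\,\calE(f).
\end{equation}

\begin{lemma}[Weak Poincar\'e inequality]\label{lem:wpi}
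Suppose $\zeta\le1/2$, $0<x\le\lambda$ and $\ell\ge1$. Then, for every $f$,
\[
\Var_{\nu_x}f\le n^3(1+\lambda)e^{8\ell}\,\calE(f)+\big(\zeta+16ne^{-\theta^2\ell/72}\big)(\osc f)^2 .
\]
\end{lemma}

We first deduce the algorithm from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $\delta=(\theta\eps/n)^{C_0}$, where $C_0$ is a large absolute constant. If $\zeta>\delta$, then $pn=O(\theta^{-1}\log(1/\delta))$ and we use Fact~\ref{fact:small}. So assume $\zeta\le\delta$.

By Corollary~\ref{cor:phases}, the weights of the two phases add up to $(1\pm3\delta)Z_G(\lambda)$. The mixture of the two phases in proportion to these weights is within $O(\delta)$ of the hardcore model. It thus suffices, by symmetry, to estimate $\Xi(\lambda)$ and sample from $\nu_\lambda$ with errors a small multiple of $\eps$.

If $\theta\kappa\ge\log(n/\delta)$, then $\nu_\lambda(A\ne\varnothing)\le4\delta$ by \eqref{eq:contain}. We return the estimate $(1+\lambda)^n$ and the sample $A=\varnothing$.

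Otherwise, $\beta\le\kappa\le\theta^{-1}\log(n/\delta)$. Define $x_j$ by $1+x_j=\min\{1+\lambda,(1+1/n)^j\}$. This sequence reaches $\lambda$ after $N\le2\beta n+1$ steps. Each vertex of $X$ is occupied with probability at most $x/(1+x)$, so $\frac{d}{dx}\log\Xi(x)\le n/(1+x)$. Hence $\Xi(x_{j+1})\le e\,\Xi(x_j)$, and Fact~\ref{fact:anneal} applies.

Take $\ell=72\theta^{-2}\log(n/\delta)$. Lemma~\ref{lem:wpi} gives the hypothesis of Fact~\ref{fact:wpi} with $b=17\delta$ and $\Lambda=(n/\delta)^{O(1/\theta^2)}$. Start from $A=\varnothing$, which has law $\nu_0$. For $j=1,\dots,N$ in turn, run the dynamics at $x_j$ for $\lceil\Lambda\log(1/\delta)\rceil$ steps. Markov kernels contract total variation distance, so each stage adds $O(\sqrt\delta)$ to the error. We can therefore sample from every $\nu_{x_j}$ with error $O(N\sqrt\delta)$. For large $C_0$, this is accurate enough both for sampling and for Fact~\ref{fact:anneal}.
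\end{proof}

Lemma~\ref{lem:wpi} rests on two estimates. Call a set $\Gamma\subseteq X\cup Y$ \emph{small} if
\[
\beta|N(\Gamma\cap X)|\le\ell\qquad\text{and}\qquad|\Gamma\cap Y|\le4\ell .
\]

\begin{lemma}[Disagreements are small]\label{lem:tail}
In the setting of Lemma~\ref{lem:wpi}, let $(A,B)$ and $(A',B')$ be independent samples from $\mu_x$. With probability at least $1-16ne^{-\theta^2\ell/72}$, every component of $G[A\cup B']$ is small.
\end{lemma}

\begin{lemma}[Congestion]\label{lem:congestion}
Fix $A_0\subseteq X$, $v\in A_0$ and $B'\subseteq Y$. Call $R\subseteq X\setminus A_0$ \emph{admissible} if the component of $v$ in $G[A_0\cup R\cup B']$ is small and contains $R$. Then
\[
\sum_{R\text{ admissible}}\lambda^{|R|}\le e^{8\ell}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:wpi}]
Let $I=(A,B)$ and $I'=(A',B')$ be independent samples from $\mu_x$. Then $\Var_{\nu_x}f=\frac12\E(f(A)-f(A'))^2$. Let $\calG$ be the event that $|A|+|A'|\le m$ and every component of $G[I\triangle I']$ is small.

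Every edge inside $I\cup I'$ joins $A\setminus A'$ to $B'\setminus B$, or $A'\setminus A$ to $B\setminus B'$. So each component of $G[I\triangle I']$ is a component of $G[A\cup B']$ or of $G[A'\cup B]$. Corollary~\ref{cor:phases} and Lemma~\ref{lem:tail} give
\[
\Pr[\calG^c]\le2\zeta+32ne^{-\theta^2\ell/72},
\]
which accounts for the term containing $\osc f$.

To \emph{swap} a component $\Gamma$ is to replace $(I,I')$ by $(I\triangle\Gamma,I'\triangle\Gamma)$. Both new sets are independent. The product of the weights, the set $I\triangle I'$ and the sum $|A|+|A'|$ are unchanged. So a swap takes a pair in $\calG$ to an equally likely pair in $\calG$.

Order $X$, and label each component that meets $X$ by its least vertex in $X$. For $r\in X$, let $g_r(I,I')=f(A)-f(A\triangle(\Gamma\cap X))$ if some component $\Gamma$ has label $r$, and let $g_r(I,I')=0$ otherwise. Let $\tau_r$ swap all components with label less than $r$. This is a measure-preserving involution of $\calG$, and
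\[
f(A)-f(A')=\sum_{r\in X}g_r(\tau_r(I,I')).
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:swap}
\frac12\E\big[\mathbf 1_\calG(f(A)-f(A'))^2\big]\le\frac n2\sum_{r\in X}\E\big[\mathbf 1_\calG\,g_r^2\big]=n\sum_{r\in X}\E\big[\mathbf 1_\calG\mathbf 1_{r\in A}\,g_r^2\big].
\end{equation}
The equality holds because swapping the component labeled $r$ preserves $g_r^2$ and moves $r$ between $A$ and $A'$.

Each nonzero term on the right removes from $A$ the $X$-part of a small component of $G[A\cup B']$. We remove these vertices one at a time, in increasing order. For $v\in A$, let $\Gamma(v)$ be its component in $G[A\cup B']$, and let $R(v)=\{u\in\Gamma(v)\cap X:u<v\}$. By Cauchy--Schwarz again, \eqref{eq:swap} is at most
\[
n^2\,\E\sum_{v\in A:\ \Gamma(v)\text{ small}}\Big(f(A\setminus R(v))-f\big((A\setminus R(v))-v\big)\Big)^2 .
\]
Condition on $B'$, which is independent of $A$. Reindex the sum by $v$, $R=R(v)$ and $A_0=A\setminus R$. The set $R$ is admissible for $(A_0,v,B')$. So \eqref{eq:remove} and Lemma~\ref{lem:congestion} bound the last display by
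\[
n^2e^{8\ell}\sum_{A_0}\nu_x(A_0)\sum_{v\in A_0}(f(A_0)-f(A_0-v))^2 .
\]
Now apply \eqref{eq:dirichlet}.
\end{proof}

It remains to prove the two estimates. The first uses greedily chosen skeletons, in the spirit of the fingerprints of the container method \cite{KW82,Sap87}.

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For distinct vertices $a$ and $b$, define
\[
\omega(a,b)=\begin{cases}1&\text{if }ab\in E,\\ 2|N(a)\cap N(b)|/\Delta&\text{if }a,b\in X,\\ 0&\text{otherwise.}\end{cases}
\]
Then $\sum_b\omega(a,b)\le3\Delta$ for every $a$. A \emph{skeleton} is a nonempty vertex set $F$ such that
\begin{itemize}
\item $|N(F\cap X)|\ge|F|\Delta/6$, and
\item $F$ has an ordering $a_1,\dots,a_j$ with $a_1\in X$ and $\sum_{h<i}\omega(a_h,a_i)\ge1$ for every $i>1$.
\end{itemize}

\emph{There are at most $n(12\Delta)^j$ skeletons of size $j$.} Give a tree the product of the $\omega$-weights of its edges. Expanding $\prod_{i>1}\sum_{h<i}\omega(a_h,a_i)\ge1$ shows that the trees with vertex set $F$ and root $a_1$ have total weight at least $1$. On the other hand, there are at most $4^j$ rooted tree shapes on $j$ vertices. The embeddings of each shape with root in $X$ have total weight at most $n(3\Delta)^{j-1}$. The count follows.

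\emph{Every connected set $\Gamma$ meeting $X$ contains a skeleton $F$ with $\Gamma\cap X\subseteq\cov(F\cap X)$.} Start with one vertex of $\Gamma\cap X$. If the inclusion fails, connectivity gives a path $u,y,s$ in $\Gamma$ with $u\in\cov(F\cap X)$ and $s\in X\setminus\cov(F\cap X)$. Append $u,y,s$ to $F$ in this order, skipping any already present. If $u$ is new, then $\sum_{a\in F\cap X}\omega(a,u)\ge1$, because $u$ is covered. The vertices $y$ and $s$ each have an earlier neighbor. The step adds at most three vertices to $F$, and $s$ ensures that $N(F\cap X)$ grows by at least $\Delta/2$. So $F$ remains a skeleton, and we repeat until the inclusion holds.

We now take a union bound. A component that misses $X$ is a single vertex and is small. The set $B'$ is independent of $A$ and is stochastically dominated by a $p$-random subset of $Y$. Put $j_0=\theta\ell/(6\kappa)$, and note that $j_0\le\ell$. By \eqref{eq:contain}, $p\Delta\le\kappa$ and \eqref{eq:kappa}, the probability that $A\cup B'$ contains a skeleton with more than $j_0$ vertices is at most
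\begin{equation}\label{eq:long}
\sum_{j>j_0}n(12\Delta)^j\cdot4p^je^{-\theta\kappa j/6}\le4n\sum_{j>j_0}e^{-\theta\kappa j/12}\le8ne^{-\theta^2\ell/72}.
\end{equation}

Outside this event, a component $\Gamma$ that is not small has a skeleton $F$ of size $j\le j_0$ as above. The set $S=\Gamma\cap X$ satisfies $F\cap X\subseteq S\subseteq\cov(F\cap X)$, and $\Gamma\cap Y=B'\cap N(S)$. Fix such a pair $(F,S)$. We claim that the event
\[
S\subseteq A,\qquad F\cap Y\subseteq B',\qquad\text{and}\qquad\big(\beta|N(S)|>\ell\ \text{ or }\ |B'\cap N(S)|>4\ell\big)
\]
has probability at most $4p^{|S\cup F|}e^{-\theta\ell}$. If $\beta|N(S)|>\ell$, this follows from \eqref{eq:contain}. Otherwise, $B'$ must also contain at least $3\ell$ vertices of $N(S)\setminus F$. By \eqref{eq:chernoff}, this contributes a factor of at most $e^{2\ell-3\ell}\le e^{-\theta\ell}$.

By \eqref{eq:cover}, the sum of $p^{|S\cup F|}$ over the choices of $S$ is at most $p^j(1+p)^{2\Delta j}\le p^je^{2\kappa j}$. Summing over $F$ gives at most
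\[
4ne^{-\theta\ell}\sum_{1\le j\le j_0}(12\kappa e^{2\kappa})^j\le8ne^{3\kappa j_0-\theta\ell}=8ne^{-\theta\ell/2}.
\]
Together with \eqref{eq:long}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:congestion}]
We recover $R$ by membership queries. Start with $R_0=\varnothing$. At each step, let $\Gamma_0$ be the component of $v$ in $G[A_0\cup R_0\cup B']$. Query the least unqueried vertex $u\in X\setminus A_0$ that is adjacent to $\Gamma_0$, and add $u$ to $R_0$ if the answer is yes. Stop when there is no such vertex. Call the query \emph{old} if $u\in\cov(R_0)$ when it is made, and \emph{new} otherwise.

Suppose the answers follow an admissible set $R$, and let $\Gamma$ be the component of $v$ in $G[A_0\cup R\cup B']$. Then the process ends with $R_0=R$. Otherwise, take a path in $\Gamma$ from $v$ to $R\setminus R_0$. Its first vertex outside $\Gamma_0$ lies in $R\setminus R_0$ and is adjacent to $\Gamma_0$, so it is still available to be queried.

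Suppose this run makes $a$ old queries and $b$ new queries, and that $k$ of the new queries are answered yes. Then
\[
a\le2|N(R)|,\qquad k\le2|N(R)|/\Delta,\qquad b\le\Delta|\Gamma\cap Y| .
\]
The first bound is \eqref{eq:cover}. The second holds because each of the $k$ vertices enlarges $N(R_0)$ by at least $\Delta/2$. The third holds because every queried vertex has a neighbor in $\Gamma\cap Y$.

Now answer the queries at random instead. Say yes with probability $p$ to an old query, and with probability $1/(\Delta+1)$ to a new one. The probability of reproducing the run of $R$ is
\[
Q(R)=\frac{\lambda^{|R|-k}}{(1+\lambda)^a}\cdot\frac{\Delta^{-k}}{(1+1/\Delta)^b}.
\]
Using $\lambda\Delta\le(1+\lambda)^\Delta$ and the smallness of $\Gamma$, we get
\[
\frac{\lambda^{|R|}}{Q(R)}=(1+\lambda)^a(\lambda\Delta)^k(1+1/\Delta)^b\le\exp\big(4\beta|N(R)|+|\Gamma\cap Y|\big)\le e^{8\ell}.
\]
Different admissible sets give different complete runs, so $\sum_RQ(R)\le1$.
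\end{proof}

\section{A Spectral Gap for Tilted Measures at Low Fugacity}\label{sec:low}

We prove Theorem~\ref{thm:low} with $c(L)=1/(4Le^{27L})$. The decomposition into tilted measures is due to Narang and Perkins \cite{NP26}. We bound the spectral gap by the Bochner identity for birth-and-death chains \cite{BCDP06,KKO13}. G\"obel et al.\ \cite{GJM26} used this approach to reprove the hardcore mixing theorem of \cite{CCCYZ25}.

Let $a=\Delta/n$ and $M=\lceil8L/a\rceil\le9L/a$. Put $s_v=1$ for $v\in X$ and $s_v=-1$ for $v\in Y$, and let $s(I)=\sum_{v\in I}s_v$. For each integer $z$ with $|z|\le2M$, define
\[
\pi_z(I)=\frac{\lambda^{|I|}e^{-a(s(I)-z)^2/2}}{Z_z}\qquad\text{on independent sets with }|I|\le M .
\]
Let $r_v(I)=\pi_z(I+v)/\pi_z(I)$ if $v\notin I$ and $I+v$ is in the support, and let $r_v(I)=0$ otherwise. When it is nonzero,
\begin{equation}\label{eq:rate}
r_v(I)=\lambda e^{-as_v(s(I)-z)-a/2}\le\lambda e^{3aM}\le\lambda e^{27L}.
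\end{equation}
Write $\nabla_vf(I)=f(I+v)-f(I)$. The generator
\[
\calL f(I)=\sum_{v\in I}(f(I-v)-f(I))+\sum_vr_v(I)\nabla_vf(I)
\]
is irreducible and reversible with respect to $\pi_z$. Here and below, terms with zero rate are omitted.

\begin{lemma}\label{lem:gap}
If $a\le1/2$, $\lambda\le L/\Delta$ and $\sigma(G)\le c(L)\Delta$, then $-\calL$ has spectral gap at least $1/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We have $pn\le L/a$. If $1/a\le\log(100/\eps)$, use Fact~\ref{fact:small}. Otherwise $a\le1/2$. The hardcore model is stochastically dominated by a $p$-random subset of $X\cup Y$. So, by \eqref{eq:chernoff}, it has $|I|>M$ with probability at most $e^{-4L/a}\le\eps/100$.

Let $\Theta=\sum_{k\in\mathbb Z}e^{-ak^2/2}$. For $|I|\le M$ we have
\[
(1-e^{-aM^2/2})\,\Theta\le\sum_{|z|\le2M}e^{-a(s(I)-z)^2/2}\le\Theta,
\]
and $e^{-aM^2/2}\le\eps/100$. Hence $\Theta^{-1}\sum_zZ_z=(1\pm\eps/50)Z_G(\lambda)$, and the mixture of the $\pi_z$ in proportion to the $Z_z$ is within $\eps/50$ of the hardcore model.

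It remains to sample from each $\pi_z$ and estimate each $Z_z$. All total jump rates are at most $R=2n(1+Le^{27L})$, and $\log(1/\pi_z(\varnothing))=O_L(n)$. By Lemma~\ref{lem:gap}, the lazy chain $\mathrm{Id}+\calL/(2R)$ started at $\varnothing$ mixes in polynomial time. The same holds at every smaller fugacity. By \eqref{eq:rate}, we have $\frac{d}{d\lambda}\log Z_z=\E|I|/\lambda\le2ne^{27L}$, and $Z_z=e^{-az^2/2}$ at fugacity zero. So Fact~\ref{fact:anneal} applies with $O_L(n)$ steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Expectations are under $\pi_z$. Reversibility gives $-\E[f\calL g]=\E\sum_vr_v\nabla_vf\,\nabla_vg$. By considering eigenfunctions, it suffices to show that
\begin{equation}\label{eq:goal}
\E(\calL f)^2\ge\frac12\,\E\sum_vr_v(\nabla_vf)^2 .
\end{equation}
Let $\rho_{uv}(I)=r_v(I)r_u(I+v)$ and $D_{uv}(I)=\nabla_uf(I+v)-\nabla_uf(I)$. Both are symmetric in $u$ and $v$. If $r_v(I)>0$, then
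\[
\nabla_v\calL f(I)=-\nabla_vf(I)-\sum_{u\in I}D_{uv}(I-u)+\sum_ur_u(I+v)\big(\nabla_uf(I)+D_{uv}(I)\big)-\sum_ur_u(I)\nabla_uf(I).
\]
Multiply by $-r_v(I)\nabla_vf(I)$, sum over $v$ and take expectations. The left side becomes $\E(\calL f)^2$. After the substitution $I\to I+u$, the second term on the right becomes $\E\sum_{u,v}\rho_{uv}(\nabla_vf+D_{uv})D_{uv}$. The cross terms cancel, leaving
\begin{equation}\label{eq:bochner}
\E(\calL f)^2=\E\sum_vr_v(\nabla_vf)^2+\E\sum_{u,v}\rho_{uv}D_{uv}^2+\E\sum_{u,v}(r_ur_v-\rho_{uv})\nabla_uf\,\nabla_vf .
\end{equation}

We bound the last sum for each $I$. If $|I|\ge M-1$, then $\rho=0$ and the sum is a square. Otherwise $r_ur_v-\rho_{uv}=r_ur_vW_{uv}$, where $W_{uv}=1$ if $u$ and $v$ are equal or adjacent, and $W_{uv}=1-e^{-as_us_v}$ if not. In terms of the adjacency matrix $\mathsf A$,
\[
W=(1-\cosh a)\mathbf 1\mathbf 1^\top+(\sinh a)\,ss^\top+e^a\mathsf A+e^{-a}\,\mathrm{Id}.
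\]
The vector $\mathbf 1$ is an eigenvector with eigenvalue at least $\Delta-2na^2\ge0$. The vector $s$ is an eigenvector with eigenvalue at least $2na-e^a\Delta\ge0$. On their orthogonal complement, $\mathsf A\succeq-\sigma(G)\,\mathrm{Id}$, because the spectrum of $\mathsf A$ is symmetric. Hence $W\succeq-2\sigma(G)\,\mathrm{Id}$. By \eqref{eq:rate}, the last sum in \eqref{eq:bochner} is at least
\[
-2\sigma(G)\sum_vr_v^2(\nabla_vf)^2\ge-\frac12\sum_vr_v(\nabla_vf)^2 .
\]
This proves \eqref{eq:goal}.
\end{proof}

\appendix
\section{Hardness on Weak Expanders}\label{sec:hard}

We attach a hard instance to a much larger expander on which correlations decay. The use of nearly independent attachment points goes back to Sly \cite{Sly10}. We rely on two known results.

\begin{fact}[{\cite{Nar26a}, extending \cite{CGG16}; see also \cite[Section 1.2]{Nar26b}}]\label{fact:bis}
For every fixed $q\ge3$ and fixed rational $z>\lambda_c(q)$, approximating $Z_H(z)$ on $q$-regular bipartite graphs $H$ is $\BIS$-hard.
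\end{fact}

\begin{fact}[\cite{LPS88}]\label{fact:lps}
Fix $q$ such that $2q-1$ is a prime congruent to $1$ modulo $4$. Given $N_0$, one can construct in time $\poly(N_0)$ a $2q$-regular graph on $N\ge N_0$ vertices with girth $\Omega_q(\log N)$ and second eigenvalue at most $2\sqrt{2q-1}$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a large $q$ as in Fact~\ref{fact:lps}. Set $\Delta=q+1$ and $z=C/q$, and define the rational number $\lambda$ by
\begin{equation}\label{eq:fixed}
\frac1z=\frac1\lambda+\frac{(1+z)^{q-1}}{(1+z)^{q-1}+(1+z)^q-1}.
\end{equation}
The last fraction lies in $(0,1)$, so $z<\lambda=(C+o_\Delta(1))/\Delta$. For large $q$ we have $z>\lambda_c(q)$ and $2q\lambda^2\le1/2$. We reduce from the problem in Fact~\ref{fact:bis}. Implicit constants below may depend on $q$ and $C$.

\emph{Construction.} Let $H$ be a $q$-regular bipartite graph with $k$ vertices on each side. Fix a perfect matching $u_1v_1,\dots,u_kv_k$ of $H$, with the $u_i$ on the left. Let $r$ be a large constant multiple of $\lceil\log(2k/\eps)\rceil$. Take a graph $\mathcal H$ from Fact~\ref{fact:lps}, of size $\poly(k/\eps)$, that has girth greater than $2r+4$ and has $k$ edges at pairwise distance greater than $2r+4$.

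Orient $\mathcal H$ so that all in-degrees and out-degrees equal $q$. Replace each vertex by a copy of $K_{q,q}$, called a \emph{block}. Replace each arc by an edge from the left side of its tail block to the right side of its head block, using every vertex exactly once. The result $G_0$ is a $\Delta$-regular bipartite graph. Delete the $k$ chosen edges $a_ib_i$, where $a_i$ is on the left, to obtain $G_1$. Call their endpoints \emph{ports}. Finally, form $G$ from the disjoint union of $G_1$ and $H$ by adding the edges $a_iv_i$ and $u_ib_i$. This graph is also $\Delta$-regular and bipartite.

\emph{Conductance.} Put $u_i$ and $v_i$ with the block of $a_i$. This partitions $G$ into connected parts of size at most $2q+2$, and each edge of $\mathcal H$ gives an edge of $G$ between the corresponding parts. Suppose a vertex set $S$ has $t$ boundary edges. It splits at most $t$ parts. So the set $U$ of parts contained in $S$ has at most $(2q+1)t$ boundary edges in $\mathcal H$. Since $\mathcal H$ is an expander, $\min\{|U|,|U^c|\}=O(t)$, and hence $\min\{|S|,|S^c|\}=O(t)$. The same argument applies to $G_0$. Both graphs therefore have conductance at least some $\phi(\Delta)>0$.

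\emph{The ports are nearly independent in $G_1$.} Fix a port. The blocks within distance $r$ of its block form a tree and contain no other port. Condition on any feasible configuration outside these blocks.

Consider a block in this tree, and let $a$ be its vertex that leads toward the root, or the port itself if it is the root block. After summing out the descendant blocks, each other vertex $j$ of the block has an effective fugacity $z_j\in[0,\lambda]$. It equals $\lambda$ times the probability that the outside neighbor of $j$ is vacant in that neighbor's own subtree, and it is $0$ or $\lambda$ at the boundary. Let $P$ be the product of $1+z_j$ over the other vertices on the side of $a$, and let $Q$ be the product over the opposite side. The configurations with $a$ occupied have weight $\lambda P$, and those with $a$ vacant have weight $P+Q-1$. So $a$ is vacant in its subtree with probability $\Psi/\lambda$, where
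\[
\frac1\Psi=\frac1\lambda+\frac{P}{P+Q-1}.
\]
Since $P,Q\ge1$, we have $|\partial\Psi/\partial z_j|\le\Psi^2\le\lambda^2$. Thus $\Psi$ is $\frac12$-Lipschitz in the maximum norm on $[0,\lambda]^{2q-1}$. By \eqref{eq:fixed}, $\Psi(z,\dots,z)=z$. It follows that the port is vacant with conditional probability $z/\lambda\pm2^{-r}$.

Reveal the ports one at a time. Every assignment to them has probability $e^{\pm\eps/10}$ times its probability under the product law with vacancy probability $z/\lambda$.

\emph{Recovering $Z_H(z)$.} An independent set of $H$ is compatible with a configuration of $G_1$ exactly when the ports attached to it are vacant. A configuration of $G_1$ is independent in $G_0$ exactly when no pair $a_i,b_i$ is fully occupied. Therefore
\[
\frac{Z_G(\lambda)}{Z_{G_1}(\lambda)}=e^{\pm\eps/10}Z_H(z),\qquad
\frac{Z_{G_0}(\lambda)}{Z_{G_1}(\lambda)}=e^{\pm\eps/10}\big(1-(1-z/\lambda)^2\big)^k .
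\]
Approximating $Z_G(\lambda)$ and $Z_{G_0}(\lambda)$ within $e^{\pm\eps/10}$ thus gives $Z_H(z)$ within $1\pm\eps$.
\end{proof}

\end{document}
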